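\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Collision-assisted Landau damping in a quasi-2D dipolar Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low temperature damping of long wave-length phonons in a uniform quasi-2D dipolar Bose gas. The concave dispersion of this gas makes the usual Landau rate exponentially small. We show that collisions among the thermal phonons restore the damping, at frequencies that still far exceed the collision rate. The loss per cycle equals $T^{5/2}$ times a universal function of $\omega/T^{4}$, and its integral over $\ln\omega$ is obtained in closed form. The damping rate rises monotonically with frequency, from a law $T^{2}\omega^{9/8}$ to a plateau proportional to $T^{13/2}$. The exponent $9/8$ originates in sixth-order angular diffusion of the thermal phonons, and we establish it, with its coefficient, by matching upper and lower bounds. We also obtain a thermal shift of the collisionless sound velocity proportional to $T^{5/2}$.
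\end{abstract}
\maketitle

\section{Introduction}

Dipole-dipole interactions reshape the excitation spectrum of a Bose gas confined to a plane. Strong dipoles produce a roton minimum \cite{santos,fischer}, and dipoles of any strength, polarized normal to the plane, bend the phonon branch downward. This curvature decides which damping processes are allowed.

For a convex branch, a phonon is damped by three-phonon Beliaev and Landau processes \cite{stringari,giorgini,derezinski}. In two dimensions the golden rule then gives a rate proportional to $\omega T^{2}$ \cite{chung}, whose corrections are not small merely because the temperature is low \cite{castin2d}. For a concave branch these processes are forbidden, and phonons relax through four- and five-phonon collisions. The rates are known for three-dimensional superfluids with short-range interactions \cite{lk,kurkjian,tsimokha}. In the corresponding two-dimensional problem the leading four-phonon amplitude vanishes on the energy shell \cite{tsimokha}.

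In the quasi-2D dipolar gas, long wave-length phonons have no Beliaev damping \cite{natu1,ryan}. Natu and Wilson \cite{nw} showed that their Landau damping requires a thermal excitation above a threshold momentum, so that the rate is exponentially small at low temperature. Pastukhov obtained the same threshold in a hydrodynamic treatment \cite{pastukhov}. Both calculations give the thermal excitations an infinite lifetime. Higher-order damping has been studied for one-dimensional dipolar gases \cite{ristivojevic}, but we know of no calculation in two dimensions that includes the relaxation of the thermal cloud.

Here we include that relaxation. The mechanism is due to Akhiezer \cite{akhiezer}: a sound wave drives the thermal phonons out of equilibrium, and their collisions produce entropy. Its kinetic theory was developed for helium \cite{khalatnikov,andreev,chernikova}, where it was also recognized that lifetime broadening can reopen a forbidden three-phonon process \cite{pethick}. The description of small-angle collisions as a higher-order angular diffusion comes from work on helium \cite{maris,gurevich} and has a counterpart in two-dimensional Fermi gases \cite{ledwith}. We use these ideas, and derive the collision operator and the damping laws specific to the dipolar gas.

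We find that the complex shift $\delta\omega={\rm Re}\,\delta\omega-i\Gamma$ of the phonon frequency takes the low temperature form
\begin{equation}\label{intro}
\frac{\delta\omega}{\omega}=Z_T\,R\Big(-\frac{i\omega}{\omega_T}\Big),\qquad Z_T\propto T^{5/2},\qquad \omega_T\propto T^{4},
\end{equation}
where $R$ contains no material parameters. The thermal phonons collide at a rate proportional to $T^{5}$, so the frequencies $\omega\sim\omega_T$ satisfy the condition $\omega\tau\gg1$ by which Ref.~\cite{nw} defines the collisionless regime. At these frequencies the exponential law is replaced by $\Gamma/\omega\propto T^{5/2}$. The rate tends to a constant for $\omega\gg\omega_T$ and is proportional to $T^{2}\omega^{9/8}$ for $\omega\ll\omega_T$.

Section II derives Eq.~(\ref{intro}). This step is a low temperature expansion, controlled by the power counting customary in phonon kinetics. The properties of $R$ are then proved without further approximation: the sum rule and the plateau in Sec.~III, and the low frequency law in Sec.~IV. Section V considers the size of the effects in experiments, and Sec.~VI concludes.

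\section{Formalism}

We set $\hbar=k_B=1$ and consider bosons of mass $m$ and areal density $n$, with dipole moments $d$ along the tightly confined axis. For a confinement length $l_z$, the effective interaction is \cite{fischer,nw}
\begin{equation}
V(k)=g+g_d\Big[1-\tfrac32\sqrt{\pi}\,y\,e^{y^2}{\rm Erfc}(y)\Big]=V(0)-2\pi d^2k+O(k^2),
\end{equation}
with $y=kl_z/\sqrt2$ and $g_d=8\pi d^2/(3\sqrt{2\pi}\,l_z)$. The Bogoliubov spectrum begins as
\begin{equation}\label{disp}
E_k=ck\,[1-bk+O(k^2)],\qquad mc^2=nV(0),\qquad b=\frac{\pi nd^2}{mc^2},
\end{equation}
and the group velocity is $v_k\simeq c(1-2bk)$. We assume that the gas is stable and that $T$ lies far below the roton gap and the threshold energy of Ref.~\cite{nw}. Only phonons are then populated. Their coupling involves the Gr\"uneisen parameter $u=\partial\ln c/\partial\ln n$, which equals $1/2$ in Bogoliubov theory. What follows uses only Galilean invariance and the form of $E_k$ with $b>0$.

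\subsection{Sound in a gas of thermal phonons}

A sound wave with $\omega\ll T$ acts on the thermal phonons as a slowly varying background. Their distribution $F$, the density and the superfluid velocity obey \cite{khalatnikov,andreev}
\begin{gather}
\partial_tn+\nabla\cdot\Big(n{\bf v}_s+\frac1m\int_k{\bf k}F\Big)=0,\qquad
m\,\partial_t{\bf v}_s+\nabla\Big(\frac{mv_s^2}{2}+\mu_0+\int_kF\,\partial_nE_k\Big)=0,\label{hydro}\\
\partial_tF+\nabla_kH\cdot\nabla F-\nabla H\cdot\nabla_kF=I[F],\qquad H=E_k(n)+{\bf k}\cdot{\bf v}_s .\label{boltz}
\end{gather}
Here $\int_k=\int d^2k/(2\pi)^2$, $\mu_0(n)$ is the ground state chemical potential, and $I$ is the collision integral.

Let $f(x)=1/(e^x-1)$, and write $F=f(H/T)+\chi f(1+f)/T$. The collision integral vanishes on the first term. For a wave $e^{i{\bf q}\cdot{\bf r}-i\omega t}$, Eq.~(\ref{boltz}) becomes
\begin{equation}
(-i\omega+i{\bf q}\cdot{\bf v}_k+\hat C)\chi=-i\omega\,\delta H .
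\end{equation}
The linearized collision operator $\hat C$ is nonnegative in the product $\langle\chi,\chi'\rangle=T^{-1}\int_kf(1+f)\chi^*\chi'$.

To zeroth order in the thermal terms, $\omega=cq$ and $v_s=c\,\delta n/n$. Hence $\delta H=\Phi\,\delta n/n$, where $\Phi=ck(u+\cos\theta)$ and $\theta$ is the angle between ${\bf k}$ and ${\bf q}$. The change of $F$ is $(\chi-\delta H)f(1+f)/T$. Adding $c/n$ times the first of Eqs.~(\ref{hydro}) to $1/m$ times the second gives the first-order shift
\begin{equation}\label{shift}
\frac{\delta\omega}{\omega}=\frac{1}{2nmc^2}\Big\{\Big\langle\Phi,\Big[1-\frac{v_k}{c}\cos\theta+\frac{\hat C}{-i\omega}\Big]^{-1}\Phi\Big\rangle-\langle\Phi,\Phi\rangle+n^2\int_kf\,\partial_n^2E_k\Big\}.
\end{equation}
As a check, setting $\hat C\to0^+$ for a gas with contact interactions gives the known golden rule result $\Gamma/\omega=\sqrt3\pi T^2/(8nc^2)$ \cite{chung,castin2d}.

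In the dipolar gas $1-(v_k/c)\cos\theta$ is positive, so there is no resonance. It is nevertheless small for phonons that travel with the wave. We introduce
\begin{equation}
k=k_Tx,\qquad\theta=\theta_T\vartheta,\qquad k_T=T/c,\qquad\theta_T=2\sqrt{bk_T},
\end{equation}
in terms of which
\begin{equation}\label{detune}
1-\frac{v_k}{c}\cos\theta\simeq2bk_T(\vartheta^2+x).
\end{equation}
The cone $\theta\sim\theta_T$ contributes a term of order $T^{5/2}$ to Eq.~(\ref{shift}). The other directions and the last two terms are of order $T^3$, and we drop them.

\subsection{Collisions in a quasi-2D dipolar gas}

The dominant collisions are $1+2\to3+4$, with all four phonons inside the cone. For a function of $x$ and $\vartheta$ we write $\Delta[\chi]=\chi_1+\chi_2-\chi_3-\chi_4$. At small angles $x$ and $x\vartheta$ are the scaled longitudinal and transverse momenta, and $E_k-ck_\parallel=2bck_T^2(x\vartheta^2-x^2/2)$. The conservation laws are
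\begin{equation}\label{cons}
\Delta[1]=\Delta[x]=\Delta[x\vartheta]=\Delta[x\vartheta^2-x^2/2]=0 .
\end{equation}
We parametrize the incoming pair by
\begin{equation}\label{param}
x_1=\sigma X,\quad x_2=(1-\sigma)X,\quad\vartheta_1=\Theta+\sqrt X(1-\sigma)t,\quad\vartheta_2=\Theta-\sqrt X\sigma t,
\end{equation}
and the outgoing pair by the same $X,\Theta$ and by $\sigma',t'$. With $a=\sigma(1-\sigma)$ and $a'=\sigma'(1-\sigma')$, energy conservation reads
\begin{equation}\label{shell}
a(1+t^2)=a'(1+t'^2)\equiv\varepsilon .
\end{equation}

In a box of unit area, the vertex for three nearly collinear phonons is $\kappa\sqrt{kk'k''}$, with $\kappa^2=(1+u)^2c/(2mn)$ \cite{lk,khalatnikov}. The scattering amplitude is of second order in this vertex. Let $K=k_TX$ and $w_-=\sigma-\sigma'$. The resonant intermediate states have the energy denominators
\begin{align}
E_1+E_2-E_{{\bf k}_1+{\bf k}_2}&=2bcK^2\varepsilon,\nonumber\\
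|E_1-E_3|-E_{{\bf k}_1-{\bf k}_3}&=-\frac{2bcK^2}{|w_-|}\Big\{\sigma\sigma'\big[(1-\sigma)t-(1-\sigma')t'\big]^2+w_-^2\min(\sigma,\sigma')\Big\},\label{denom}
\end{align}
and a third obtained by exchanging 3 and 4. The quartic vertex and the nonresonant states give contributions smaller by $\theta_T^2$.

These terms can be combined in closed form. Substituting $at^2=\varepsilon-a$ and $a't'^2=\varepsilon-a'$ gives the identities
\begin{align}
\sigma\sigma'\big[(1-\sigma)t-(1-\sigma')t'\big]^2&=w_-^2(\varepsilon-\sigma\sigma')+aa'(t-t')^2,\label{id1}\\
aa'(t^2-t'^2)&=-\varepsilon w_-w_+,\qquad w_+=1-\sigma-\sigma'.\label{id2}
\end{align}
Define
\begin{equation}
r=\frac{aa'(t-t')^2}{\varepsilon w_-^2},\qquad a_-=\min(\sigma,\sigma')\,[1-\max(\sigma,\sigma')],
\end{equation}
and let $a_+$ be $a_-$ with $\sigma'$ replaced by $1-\sigma'$. By Eq.~(\ref{id1}), the braces in Eq.~(\ref{denom}) equal $w_-^2[\varepsilon(1+r)+a_-]$. By Eq.~(\ref{id2}), the exchange $3\leftrightarrow4$ sends $r$ to $1/r$. The amplitude is therefore ${\cal T}=\kappa^2\sqrt{k_1k_2k_3k_4}\,{\cal M}/(2bcK)$, where
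\begin{align}
{\cal M}&=\frac1\varepsilon-\frac{1}{\varepsilon(1+r)+a_-}-\frac{1}{\varepsilon(1+1/r)+a_+}\nonumber\\
&=\frac{a_-y^2}{\varepsilon(\varepsilon+a_-y)}+\frac{a_+(1-y)^2}{\varepsilon[\varepsilon+a_+(1-y)]},\qquad y=\frac1{1+r}.\label{amp}
\end{align}
The three channels do not cancel, in contrast to the short-range case. Since $aa'\le a_\pm\le\min(a,a')\le\varepsilon$ and $\frac12\le y^2+(1-y)^2\le1$, we have
\begin{equation}\label{ampbound}
\frac{aa'}{4\varepsilon^2}\le{\cal M}\le\frac{\min(a,a')}{\varepsilon^2}.
\end{equation}

The golden rule gives the collision form
\begin{equation}
\langle\chi,\hat C\chi\rangle=\frac1{8T}\int_{k_1k_2k_3}2\pi\delta(\Delta[E])\,|{\cal T}|^2f_1f_2(1+f_3)(1+f_4)\,|\Delta[\chi]|^2 .
\end{equation}
In the variables (\ref{param}), the scaled phase space is
\begin{equation}
\delta(\Delta[x\vartheta^2-x^2/2])\prod_{i=1}^3x_i\,dx_i\,d\vartheta_i=\frac{X^4\,dX\,d\Theta\,d\varepsilon\,d\sigma\,d\sigma'}{4|tt'|}.
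\end{equation}
Here $\varepsilon>\max(a,a')$, and the signs of $t$ and $t'$ are summed over. Put $\rho(x)=xf(1+f)$, and remove the factor $k_T^2\theta_T/(4\pi^2T)$ from the scalar product, so that its measure becomes $\rho\,dx\,d\vartheta$. Then $\hat C=\gamma_TC$, where $C$ has the quadratic form
\begin{equation}\label{Q}
{\cal Q}[\chi]=\int d\Theta\int dW\,|\Delta[\chi]|^2,\qquad
dW=\frac{X^2{\cal M}^2}{16|tt'|}\prod_{i=1}^4\frac{x_i}{2\sinh(x_i/2)}\;dX\,d\varepsilon\,d\sigma\,d\sigma',
\end{equation}
and the thermal collision rate is set by
\begin{equation}
\gamma_T=\frac{(1+u)^4k_T^5}{128\pi^3m^2n^2c\,b^2}.
\end{equation}
The measure $W$ is invariant under $1\leftrightarrow2$, $3\leftrightarrow4$, the exchange of the two pairs, and the reflection $(t,t')\to(-t,-t')$.

\subsection{Scaling form}

Inserting Eqs.~(\ref{detune}) and (\ref{Q}) into Eq.~(\ref{shift}), with $\Phi\simeq(1+u)Tx$, we obtain the central formula of this paper:
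\begin{equation}\label{main}
\frac{\delta\omega}{\omega}=Z_T\,R(-i\Omega),\qquad\Omega=\frac{\omega}{\omega_T},\qquad
R(z)=\int\rho\,dx\,d\vartheta\;x\Big[\vartheta^2+x+\frac Cz\Big]^{-1}x,
\end{equation}
where $x>0$, $\vartheta$ runs over the real line, and
\begin{equation}\label{scales}
Z_T=\frac{(1+u)^2k_T^{5/2}}{8\pi^2mnc\,b^{1/2}},\qquad
\omega_T=\frac{\gamma_T}{2bk_T}=\frac{(1+u)^4k_T^4}{256\pi^3m^2n^2c\,b^3}.
\end{equation}
Note that $\omega_T\gg\gamma_T$. A thermal phonon in the cone nearly keeps pace with the wave, and sees it oscillate at the reduced frequency $2bk_T\omega$. It is this frequency that competes with the collision rate.

Equation~(\ref{main}) is the leading term as $T\to0$ at fixed $\Omega$. Its corrections are governed by $\theta_T$ and by
\begin{equation}\label{eta}
\eta=\frac{Z_T}{2bk_T}=\frac{(1+u)^2}{16\pi^2mnc}\Big(\frac{k_T}{b}\Big)^{3/2}.
\end{equation}
To see this we adapt the counting of Ref.~\cite{castin2d}. An additional phonon loop supplies two vertices, $\kappa^2k_T^3$, a phase space $k_T^2\theta_T$, and two denominators of size $bck_T^2$. The product is of order $\eta$. Up to logarithms, $\eta$ thus controls the five-phonon collisions and the thermal changes of the spectrum. It also controls the replacement of $\omega$ by $cq$ in Eq.~(\ref{detune}).

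The analogous parameter for contact interactions is independent of $T$, whereas here $\eta\propto T^{3/2}$ vanishes. Finally, $\omega_T=\pi\eta^2T$, so the condition $\omega\ll T$ holds.

\section{Damping of phonons in the collisionless regime}

\subsection{Bounds on the collision measure}

We need three properties of $W$. From now on the angles $\vartheta_i$ are measured from $\Theta$ unless $\Theta$ is integrated over, and $\lesssim$ denotes an inequality up to a constant factor. The product in Eq.~(\ref{Q}) lies between $e^{-X}$ and $(1+X)^4e^{-X}$. Also $1/|t|=\sqrt{a/(\varepsilon-a)}$, and ${\cal M}^2\le aa'/\varepsilon^4$ by Eq.~(\ref{ampbound}).

\emph{(i) Moments.} For $p=0$ or $-1$, the integral
\begin{equation}
G_p(\varepsilon)=\int_{a<\varepsilon}\frac{a^{3/2+p}\,d\sigma}{\sqrt{\varepsilon-a}}
\end{equation}
is $O(\varepsilon^{2+p})$ at small $\varepsilon$ and $O(\varepsilon^{-1/2})$ at large $\varepsilon$. Its only singularity is a logarithm at $\varepsilon=1/4$. For $j\ge0$ it follows that
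\begin{equation}
\int dW\,X^j\varepsilon^la^p\lesssim\int d\varepsilon\,\varepsilon^{l-4}G_pG_0<\infty\qquad\text{if }-1-p<l<4 .
\end{equation}
Equation~(\ref{param}) gives $\vartheta_1^2\le X\varepsilon/a$, $x_1\vartheta_1^2\le X^2\varepsilon$ and $x_1^2\vartheta_1^6\le X^5\varepsilon^3/a$. Therefore $W$ is finite, and $\vartheta_i$, $x_i\vartheta_i^2$, $x_i^2\vartheta_i$ and $x_i\vartheta_i^3$ are square integrable.

\emph{(ii) Soft phonons.} The function $a^{3/2}\int_a^\infty\varepsilon^{-4}G_0(\varepsilon)(\varepsilon-a)^{-1/2}d\varepsilon$ is bounded in $a$. Integrating over $X$ at fixed $x_1=\sigma X$, we see that each $x_i$ has a bounded density under $W$.

\emph{(iii) A lower bound.} Let ${\cal B}$ be the set with $x_2\in[1,2]$, $\sigma'\in[\frac13,\frac23]$, $\varepsilon\in[1,2]$ and arbitrary $x_1$. On this set ${\cal M}^2/|tt'|\gtrsim a^{5/2}$, $a\gtrsim\min(x_1,1/x_1)$, and $X\,dX\,d\sigma=dx_1dx_2$. Hence
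\begin{equation}\label{lowerW}
dW\gtrsim\varpi(x_1)\,dx_1\,dx_2\,d\sigma'\,d\varepsilon\quad\text{on }{\cal B},\qquad\varpi(x)=\min(x,1)^{5/2}e^{-3x/2}.
\end{equation}

\subsection{Temperature dependence of the damping rate}

Because the spectrum is concave, the form ${\cal A}[\chi]=\int\rho\,(\vartheta^2+x)|\chi|^2dx\,d\vartheta$ is positive, and we use it as the squared norm of a Hilbert space. The form ${\cal Q}$ is finite on bounded functions of compact support, and it is closed by Fatou's lemma. It therefore defines a self-adjoint operator $L\ge0$ on this space. This gives Eq.~(\ref{main}) its precise meaning:
\begin{equation}\label{spectral}
R(z)=\Big(\psi,\frac{z}{z+L}\psi\Big)_{\cal A}=\int_0^\infty\frac{z\,dP(\lambda)}{z+\lambda},\qquad\psi=\frac{x}{\vartheta^2+x},
\end{equation}
where $P$ is the spectral measure of $\psi$. Its total weight does not involve the collisions:
\begin{equation}
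R_\infty={\cal A}[\psi]=\pi\int_0^\infty x^{5/2}f(1+f)\,dx=\frac{15}{8}\pi^{3/2}\zeta(5/2).
\end{equation}
Section IV shows that $R(z)\to0$ as $z\to0$, so $P$ has no weight at $\lambda=0$. The real and imaginary parts of Eq.~(\ref{main}) are
\begin{equation}\label{debye}
\frac{{\rm Re}\,\delta\omega}{\omega}=Z_T\int\frac{\Omega^2\,dP(\lambda)}{\lambda^2+\Omega^2},\qquad
\frac\Gamma\omega=Z_T\int\frac{\lambda\Omega\,dP(\lambda)}{\lambda^2+\Omega^2}.
\end{equation}
Both the sound velocity and $\Gamma$ thus increase monotonically with frequency. For $\Omega\gg1$ the velocity shift reaches
\begin{equation}\label{dc}
\frac{\delta c_\infty}{c}=Z_TR_\infty=\frac{15\,\zeta(5/2)}{64\sqrt\pi}\,\frac{(1+u)^2}{mnc\,b^{1/2}}\Big(\frac Tc\Big)^{5/2}.
\end{equation}
Integrating the second of Eqs.~(\ref{debye}) over frequency gives the sum rule
\begin{equation}\label{sumrule}
\int_0^\infty\frac\Gamma\omega\,\frac{d\omega}{\omega}=\frac\pi2\,\frac{\delta c_\infty}{c}.
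\end{equation}

The loss per cycle in Eq.~(\ref{debye}) is positive and vanishes at both ends of the frequency axis. It has a maximum at a universal value of $\Omega$, with a height proportional to $T^{5/2}$. At every fixed $\Omega$ it exceeds the activated rate of Ref.~\cite{nw} by a factor that grows faster than any power of $1/T$. Equation~(\ref{sumrule}) shows why the collisions cannot be neglected: weakening them moves the loss to lower frequency, but leaves its integrated weight unchanged.

\subsection{High frequency plateau}

As $\Omega\to\infty$, monotone convergence in Eq.~(\ref{debye}) gives $\Gamma\to Z_T\omega_T\int\lambda\,dP$. This first moment is $C_\infty={\cal Q}[\psi]$. The $\Theta$ integral in Eq.~(\ref{Q}) is a sum of convolutions of Lorentzians, with the result
\begin{equation}\label{Cinf}
C_\infty=\pi\int dW\sum_{i,j=1}^4s_is_j\frac{\sqrt{x_ix_j}\,(\sqrt{x_i}+\sqrt{x_j})}{(\vartheta_i-\vartheta_j)^2+(\sqrt{x_i}+\sqrt{x_j})^2},
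\end{equation}
where $s_1=s_2=1$ and $s_3=s_4=-1$. Each term is bounded by $\sqrt X$, so $C_\infty$ is finite by (i). It is positive because, for a generic collision, the four Lorentzians have distinct poles in $\Theta$ and cannot cancel. The damping rate therefore saturates at
\begin{equation}\label{plateau}
\Gamma_\infty=C_\infty\,\eta\gamma_T=\frac{C_\infty(1+u)^6}{2048\pi^5m^3n^3c^2b^{7/2}}\Big(\frac Tc\Big)^{13/2}.
\end{equation}

The sound quantum can also be one of the four colliding phonons, a process absent from Eq.~(\ref{boltz}). Its rate is the diagonal part of $\gamma_TC$ at $x=q/k_T$, namely $4\gamma_T$ times the density of $x_1$ under $W$, divided by $\rho(x)$. By (ii) this is at most of order $\gamma_Tq/k_T=\pi\eta^2\gamma_T\Omega$. At fixed $\Omega$ it is smaller than the rate (\ref{debye}) by at least a factor of order $\eta$. The plateau remains the leading damping at least throughout $\omega_T\ll\omega\ll\eta T$.

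\section{Damping of phonons at low frequency}

For $\Omega\ll1$ the collisions equilibrate the phonons that move in a common direction, and the damping is limited by the slow exchange between directions. We will show that
\begin{equation}\label{lowR}
R(z)=B\Big(\frac zD\Big)^{1/8}[1+o(1)],\qquad B=6\pi\zeta(3)\,\frac{\Gamma(1/8)}{8^{3/4}\,\Gamma(7/8)},
\end{equation}
as $z\to0$ along any ray other than the negative axis. The constant $D$ is given in Eq.~(\ref{D}), and $\Gamma(\cdot)$ is Euler's function. The collision frequency vanishes for soft phonons, so we cannot assume a spectral gap. We bound $R$ from both sides instead.

Take first $z=\ell^8$ with $\ell>0$, and write $\chi=\int h_\nu(x)e^{i\nu\vartheta}d\nu/2\pi$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to the measure $\rho\,dx$, and put
\begin{equation}
N=\|x\|^2=6\zeta(3),\qquad\Delta_\nu h=\Delta[h(x)e^{i\nu\vartheta}].
\end{equation}
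Equation~(\ref{spectral}) and Plancherel's theorem give the variational formula
\begin{equation}\label{var}
R(\ell^8)=\sup_h\Big\{2\,{\rm Re}\,(x,h_0)-\int\frac{d\nu}{2\pi}\Big[\|\partial_\nu h_\nu\|^2+\|\sqrt x\,h_\nu\|^2+\ell^{-8}\|\Delta_\nu h_\nu\|_W^2\Big]\Big\},
\end{equation}
where $\|\cdot\|_W$ is the norm in $L^2(W)$.

\subsection{Angular diffusion and the lower bound}

Consider $\phi_\nu=x+\nu^2x^2/4$. By the conservation laws (\ref{cons}), the terms of order $1$, $\nu$ and $\nu^2$ in $\Delta_\nu\phi_\nu$ all vanish. The remainder obeys
\begin{equation}
|\Delta_\nu\phi_\nu|\le|\nu|^3\sum_i\Big(\frac{x_i|\vartheta_i|^3}{6}+\frac{x_i^2|\vartheta_i|}{4}\Big).
\end{equation}
We may also add a phonon chemical potential $\mu\nu^2$, for which $|\Delta_\nu1|\le|\nu|\sum_i|\vartheta_i|$. Property (i) and dominated convergence then give, as $\nu\to0$,
\begin{equation}\label{third}
\nu^{-3}\Delta_\nu(\phi_\nu+\mu\nu^2)\to-i(J-\mu J_0)\quad\text{in }L^2(W).
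\end{equation}
With $\xi_1=(1-2\sigma)t$ and $\xi_2=(1-2\sigma')t'$, the two functions are
\begin{align}
J&=\Delta\Big[\frac{x\vartheta^3}{6}-\frac{x^2\vartheta}{4}\Big]=\frac{X^{5/2}}{12}\big[(2\varepsilon+a)\xi_1-(2\varepsilon+a')\xi_2\big],\nonumber\\
J_0&=\Delta[\vartheta]=X^{1/2}(\xi_1-\xi_2).
\end{align}
Neither vanishes identically, and they carry different powers of $X$. They are therefore linearly independent, and
\begin{equation}\label{D}
D=\frac1N\min_\mu\|J-\mu J_0\|_W^2=\frac{1}{6\zeta(3)}\Big[\int dW\,J^2-\frac{(\int dW\,JJ_0)^2}{\int dW\,J_0^2}\Big]
\end{equation}
is finite and positive. Physically, an angular modulation of the phonon temperature decays at the rate $\gamma_TD\nu^6$.

The constant function has infinite norm, since $\rho\simeq1/x$ at small $x$. We cut it off, and take the trial function
\begin{equation}
h_\nu=\ell\,g(\nu/\ell)\big[\phi_\nu+\mu\nu^2\,{\bf 1}_{x>\ell^5}\big],
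\end{equation}
where $\mu$ is the minimizer in Eq.~(\ref{D}) and $g$ is real and smooth, with compact support. By (ii), the cutoff changes $\Delta_\nu$ of the bracket by $O(\nu^2\ell^{5/2})=o(\ell^3)$ in $L^2(W)$. The terms proportional to $\mu$ contribute $O(\ell^2|\ln\ell|^{1/2})$ to $\|\partial_\nu h_\nu\|$. The term $\|\sqrt x\,h_\nu\|^2$ contributes $O(\ell^3)$ to Eq.~(\ref{var}). Setting $\nu=\ell y$, we find
\begin{equation}\label{lower}
\liminf_{\ell\to0}\frac{R(\ell^8)}{\ell}\ge N\sup_g\Big\{2g(0)-\int\frac{dy}{2\pi}\big(g'^2+Dy^6g^2\big)\Big\}.
\end{equation}

The supremum is $2\pi$ times the Green function of $-\partial_y^2+Dy^6$ at the origin. For $D=1$ the solution decaying at $y\to+\infty$ is $g_+=\sqrt y\,K_{1/8}(y^4/4)$. The small-argument expansion of the Bessel function gives
\begin{equation}
-\frac{g_+(0)}{2g_+'(0)}=\frac{\Gamma(1/8)}{2\cdot8^{3/4}\,\Gamma(7/8)}
\end{equation}
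for this Green function. After rescaling $y$, the right side of Eq.~(\ref{lower}) equals $BD^{-1/8}$.

\subsection{The upper bound}

We must show that no other distribution relaxes more slowly in a way that matters for Eq.~(\ref{var}). Fix a small $\delta>0$. Let ${\cal K}$ be the set of collisions with all $x_i$ in $I=[\delta,1/\delta]$, with $\varepsilon\le1/\delta$, and with $|t|,|t'|\ge\delta$. On ${\cal K}$ the angles are bounded, and the density of $W$ is bounded above and away from zero.

We write $\|\cdot\|_{\cal K}$ for the norm of $L^2(W)$ restricted to ${\cal K}$, and $\|\cdot\|_I$ for that of $L^2(I,dx)$. Let $D_\delta$ be defined by Eq.~(\ref{D}) with $W$ restricted to ${\cal K}$, so that $D_\delta\to D$ as $\delta\to0$. Constants below may depend on $\delta$.

\emph{Thermal wave numbers.} Every quadruple in $I$ with $x_1+x_2=x_3+x_4$ occurs in ${\cal K}$ for $1\le\varepsilon\le2$. Hence $\|\Delta_0h\|_{\cal K}^2$ is bounded below by a multiple of
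\begin{equation}
\int_{x_i\in I}|h(x_1)+h(x_2)-h(x_3)-h(x_4)|^2\,dx_1\,dx_2\,dx_3 .
\end{equation}
This form is multiplication by a function bounded away from zero, plus an integral operator with a bounded kernel. The latter is compact, so zero is an isolated eigenvalue. A null vector satisfies $h'(x_1)=h'(x_3)$ as distributions, and is affine. Thus
\begin{equation}\label{gap}
\|h_\perp\|_I\lesssim\|\Delta_0h_\perp\|_{\cal K}
\end{equation}
for all $h_\perp$ orthogonal to $1$ and $x$ in $L^2(I,dx)$.

Now let $\nu\neq0$ be small, and let $h$ be any function for which $\|\sqrt x\,h\|$ and $G=\|\Delta_\nu h\|_W$ are finite. On $I$ we decompose $h=\alpha\phi_\nu+\mu+h_\perp$. The parts of $\Delta_\nu h$ that are even and odd under reflection are orthogonal, so each has norm at most $G$. On ${\cal K}$ they are given by
\begin{align}
\Delta[h\cos\nu\vartheta]&=\Delta_0h_\perp+O\big(\nu^2\|h_\perp\|_I+\nu^2|\mu|+\nu^4|\alpha|\big),\nonumber\\
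\Delta[h\sin\nu\vartheta]&=-\nu^3\alpha J+\nu\mu J_0+O\big(|\nu|\,\|h_\perp\|_I+|\nu|^3|\mu|+|\nu|^5|\alpha|\big),
\end{align}
with errors measured in $\|\cdot\|_{\cal K}$. The first line and Eq.~(\ref{gap}) give $\|h_\perp\|_I\lesssim G+\nu^2|\mu|+\nu^4|\alpha|$. The second line then yields
\begin{equation}
\|\nu^3\alpha J-\nu\mu J_0\|_{\cal K}\le G+O(|\nu|)\big(G+|\nu\mu|+|\nu^3\alpha|\big).
\end{equation}
Since $J$ and $J_0$ are independent on ${\cal K}$, it follows that $|\nu^3\alpha|+|\nu\mu|\lesssim G$. Inserting this bound back, we obtain
\begin{equation}\label{local}
|\nu^3\alpha|\le\frac{1+O(|\nu|)}{\sqrt{ND_\delta}}\,G,\qquad\|h-\alpha x\|_I\lesssim\frac G{|\nu|}.
\end{equation}

\emph{Soft and energetic phonons.} Put $\tilde h=h-\alpha x$ for all $x>0$. We have $|\Delta_\nu x|\le\frac12\nu^2\sum_ix_i\vartheta_i^2$, so (i) and Eq.~(\ref{local}) give $\|\Delta_\nu\tilde h\|_W\lesssim G/|\nu|$. For each collision,
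\begin{equation}
|\tilde h(x_1)|^2\le4\big(|\Delta_\nu\tilde h|^2+|\tilde h(x_2)|^2+|\tilde h(x_3)|^2+|\tilde h(x_4)|^2\big).
\end{equation}
We integrate this over ${\cal B}$ with the measure on the right of Eq.~(\ref{lowerW}). On ${\cal B}$ we have $x_3\ge1/3$, $x_1\ge3x_3/2-2$ and $d\sigma'\le dx_3$, and likewise for $x_4$. Therefore
\begin{equation}
\int_0^\infty\varpi|\tilde h|^2dx\lesssim\|\Delta_\nu\tilde h\|_W^2+\int_{1/3}^\infty e^{-9x/4}|\tilde h|^2dx,
\end{equation}
with a constant independent of $\delta$.

The left side is finite, because $\varpi\lesssim x\rho$. For a sufficiently large fixed $Y$, the part $x>Y$ of the last integral can be absorbed in it. We take $\delta$ small enough that $I$ contains $[1/3,Y]$. Equation~(\ref{local}) controls the remaining part, and
\begin{equation}\label{global}
\int_0^\infty\varpi|\tilde h|^2dx\lesssim\frac{G^2}{\nu^2}.
\end{equation}

Define $\alpha_\ell=N^{-1}\int_\ell^\infty\rho\,xh\,dx$. Since $\int_\ell^\infty(\rho^2x^2/\varpi)\,dx=O(\ell^{-3/2})$, the Cauchy--Schwarz inequality and Eq.~(\ref{global}) give $|\alpha_\ell|\le|\alpha|+O(\ell^{-3/4}G/|\nu|)$. For $|\nu|\le M\ell$ with $M$ fixed, $\nu^2\ell^{-3/4}$ tends to zero. Combining this with Eq.~(\ref{local}), we conclude that
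\begin{equation}\label{coercive}
\|\Delta_\nu h\|_W^2\ge[1-o(1)]\,ND_\delta\,\nu^6|\alpha_\ell|^2\qquad(\ell\to0),
\end{equation}
uniformly in $h$ and in $|\nu|\le M\ell$.

\emph{Completion of the bound.} Regarded as a function of the source $x$ in Eq.~(\ref{var}), $R^{1/2}$ is a seminorm. We split the source at $x=\ell$. Dropping the collisions shows that the part $x<\ell$ contributes at most $(\pi\int_0^\ell\rho\,x^{3/2}dx)^{1/2}=O(\ell^{3/4})$, which is $o(\ell^{1/2})$.

For the part $x>\ell$, let $\alpha_\ell(\nu)$ be the coefficient belonging to $h_\nu$. The source term is $2N\,{\rm Re}\,\alpha_\ell(0)$, and $\|\partial_\nu h_\nu\|^2\ge N|\partial_\nu\alpha_\ell|^2$. Discarding the term $\|\sqrt x\,h_\nu\|^2$ and the region $|\nu|>M\ell$ can only increase the supremum. With Eq.~(\ref{coercive}) we obtain
\begin{equation}
\limsup_{\ell\to0}\frac{R(\ell^8)}{\ell}\le N\sup_g\Big\{2g(0)-\int_{-M}^M\frac{dy}{2\pi}\big(g'^2+D_\delta y^6g^2\big)\Big\}.
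\end{equation}
The supremum is now given by a Neumann Green function on $[-M,M]$, which tends to the one on the whole line as $M\to\infty$. Letting $M\to\infty$ and then $\delta\to0$ reproduces the right side of Eq.~(\ref{lower}). This proves Eq.~(\ref{lowR}) for positive $z$.

To reach complex $z$, note that $|z/(z+\lambda)|\lesssim1/(1+\lambda)$ for all $\lambda\ge0$, uniformly on compact subsets of the plane cut along the negative axis. By Eq.~(\ref{spectral}), $|R(\ell^8z)|\lesssim R(\ell^8)$. The analytic functions $R(\ell^8z)/\ell$ are thus locally bounded, and they converge on the positive axis. Vitali's theorem extends the convergence to the cut plane.

\subsection{The damping rate}

Setting $z=-i\Omega$ in Eq.~(\ref{lowR}), we obtain, for $\omega\ll\omega_T$,
\begin{equation}\label{nineeighths}
\Gamma=B\sin\Big(\frac\pi{16}\Big)Z_T\,\omega\Big(\frac{\omega}{D\omega_T}\Big)^{1/8}\propto b^{-1/8}\,T^2\,\omega^{9/8},
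\end{equation}
with $B\sin(\pi/16)\simeq6.4$. The ratio of the damping to the dispersive frequency shift is independent of all parameters, including $D$:
\begin{equation}\label{angle}
\frac{\Gamma}{{\rm Re}\,\delta\omega}\to\tan\frac\pi{16}.
\end{equation}

The limits here are taken in the order $T\to0$, then $\Omega\to0$. At a fixed temperature, wide-angle collisions eventually compete with the angular diffusion, and two-fluid hydrodynamics takes over. We give only an estimate of where this begins. Wide-angle collisions have amplitudes smaller by $\theta_T^2$, and a rate of order $\gamma_T(bk_T)^2$. The relevant angular modes have $\nu\sim\Omega^{1/8}$ and decay at a rate of order $\gamma_T\Omega^{3/4}$. Up to logarithms, Eq.~(\ref{nineeighths}) should therefore hold for $(bk_T)^{8/3}\ll\Omega\ll1$, a window that widens without limit as $T\to0$.

\section{Experimental significance}

In terms of the healing length $\xi=1/(mc)$, and for $u=1/2$, Eqs.~(\ref{dc}) and (\ref{eta}) become
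\begin{equation}
\frac{\delta c_\infty}{c}\simeq\frac{0.40}{n\xi^2}\Big(\frac\xi b\Big)^{1/2}\Big(\frac{T}{mc^2}\Big)^{5/2},\qquad
\eta\simeq\frac{0.014}{n\xi^2}\Big(\frac{\xi}{b}\,\frac{T}{mc^2}\Big)^{3/2}.
\end{equation}
As an illustration, take $n\xi^2=3$, $b=\xi$ and $T=0.1\,mc^2$. Then $\delta c_\infty/c\approx4\times10^{-4}$ and $\omega_T\approx7\times10^{-8}\,T$. These are orders of magnitude only, since $\theta_T$ is not yet small at this temperature.

For magnetic atoms at nanokelvin temperatures, $\omega_T$ lies far below the trap frequencies. Such gases probe the high frequency side of the loss peak, and the velocity shift is the more accessible quantity. Through Eq.~(\ref{sumrule}), a measurement of this shift also determines the weight of the peak. Strongly correlated layers of polar molecules or indirect excitons are more favorable for the damping itself, because $Z_T\propto(n\xi^2)^{-1}$ and $\omega_T/T\propto(n\xi^2)^{-2}$. For them $c$, $u$ and $b$ should be taken from the interacting ground state.

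\section{Summary and Conclusions}

We have extended the theory of phonon damping in a quasi-2D dipolar Bose gas to include collisions within the thermal cloud. The exponential suppression found in Ref.~\cite{nw} describes the absorption of sound by freely streaming excitations. The full damping at long wave-length is a power of temperature, even when the sound frequency far exceeds the collision rate. It follows the scaling form (\ref{main}), obeys the sum rule (\ref{sumrule}), and rises from $T^2\omega^{9/8}$ to a plateau proportional to $T^{13/2}$.

The decrease of the damping with dipolar strength noted in Ref.~\cite{nw} survives, but it is algebraic. At fixed $c$, $u$ and $n$, the maximal loss per cycle falls as $b^{-1/2}$ and the plateau as $b^{-7/2}$. Equation~(\ref{dc}) also supplies, for the uniform gas at low temperature, the thermal frequency shift that was left open there.

The pure numbers $C_\infty$ and $D$ are given by the convergent fourfold integrals (\ref{Cinf}) and (\ref{D}). We have not evaluated them numerically. The exponents, the velocity shift, the sum rule and the ratio (\ref{angle}) do not depend on their values. The crossover to hydrodynamics at the lowest frequencies and the effects of a trap remain to be worked out.

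\end{document}
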